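\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bl}{\bar{\lambda}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A uniform proof of the nilpotency criterion for twisted affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong--Korkeathikhun proved in types $A$ and $D$ that a twisted affine Schubert cell is sent to the nilpotent cone of a symmetric space exactly when its weight is small. We give a short uniform proof, by estimating the logarithmic derivative of a loop. The same proof covers type $E_6$ and the triality of $D_4$.
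\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple algebraic group over $\C$, with Lie algebra $\fg$. In type $A$, Lusztig \cite{Lu} realized the nilpotent cone as an open subset of an affine Schubert variety. For general $G$, Achar--Henderson \cite{AH} studied a map in the other direction, which sends a point $1+xt^{-1}+\cdots$ of the opposite open cell of the affine Grassmannian to $x\in\fg$. They showed, type by type, that a Schubert cell has nilpotent image precisely when its coweight is small.

Hong--Korkeathikhun \cite{HK} found a twisted version of this criterion. Let $\sigma$ be a diagram automorphism of $G$ of order $r\in\{2,3\}$. The Schubert cells $\Gr_{\bl}$ of the associated twisted affine Grassmannian are indexed by the dominant weights of $H=(\check G)^\sigma$, where $\check G$ is the Langlands dual group. Such a weight is \emph{small} if $\bl\nsucceq 2\gamma_0$, where $\gamma_0$ is the highest short root of $H$. The coefficient of $t^{-1}$ now gives a map $\pi$ from the opposite open cell $\Gr_0^-$ to an eigenspace $\fp$ of $\sigma$ in $\fg$, which is the $(-1)$-eigenspace when $r=2$. Write $\cM_{\bl}=\Gr_{\bl}\cap\Gr_0^-$, and let $\cN_\fp$ be the set of nilpotent elements of $\fp$. We prove the following theorem, whose two directions are Proposition \ref{prop:necessary} and Theorem \ref{thm:sufficient}.

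\begin{theorem}\label{thm:main}
For any $(G,\sigma)$ as above and any dominant weight $\bl$ of $H$,
\[ \pi(\cM_{\bl})\subset\cN_\fp \quad\Longleftrightarrow\quad \bl \text{ is small.} \]
\end{theorem}

When $r=2$ and $G$ is of type $A$ or $D$, this is \cite[Theorem 1.1]{HK}. The harder direction is that small weights have nilpotent image. In \cite{HK}, the small weights are listed, and the types $A_{2\ell}$, $A_{2\ell-1}$ and $D_{\ell+1}$ are treated by three separate matrix calculations. These use a rank formula from \cite{AH} and an anti-involution of the loop group. Type $A_{2\ell-1}$ needs a further division into cases, as well as the possible Jordan types of self-adjoint maps. We know of no other proof of this direction for all small weights, and of none for $(E_6,2)$ or $(D_4,3)$. The quasi-minuscule weight was treated in all types by Haines--Louren\c{c}o--Richarz \cite[Appendix C]{HLR}.

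Our proof replaces these calculations with one estimate. For a loop $g=1+xt^{-1}+\cdots$ in $\cM_{\bl}$, consider its logarithmic derivative with respect to $t^{-1}$,
\[ X=\frac{dg}{d(t^{-1})}\,g^{-1}. \]
This is a polynomial in $t^{-1}$ with constant term $x$. When $\bl$ is small, differentiating the Cartan decomposition of $g$ shows that $X$ is conjugate to a matrix which vanishes at $t=0$. A polynomial in $t^{-1}$ which vanishes at $t=0$ is zero. Applying this to the coefficients of the characteristic polynomial, we see that $X$ is nilpotent, and hence so is $x$.

The argument also works in characteristic $p\nmid 2r$ (Theorem \ref{thm:charp}), and for the untwisted affine Grassmannian outside type $A$ (Theorem \ref{thm:untwisted}). It does not say which nilpotent orbits occur in $\pi(\cM_{\bl})$. That finer information is a further product of the calculations in \cite{HK}, see \cite[Theorem 4.2]{HK}.

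Some of the ingredients are not new. For the easier direction we follow the $\SL_2$ argument of \cite[Lemma 3.3]{AH} and \cite[Lemma 2.2]{HK}. We only shorten it, by working with a simple root and using one of the matrix identities of \cite{HK} in all types. Conjugation by a fractional power of $t$ is the classical shearing device for meromorphic connections, cf.\,\cite{BV,BS}.

\section{Notation and Preliminaries}

\subsection{Root datum}\label{subsect:root}
The automorphism $\sigma$ preserves a pinning of $G$, with maximal torus $T$ and simple roots $\alpha_i$, $i\in I$. Let $W$ be the Weyl group, and let $K=G^\sigma$, with Lie algebra $\fk$. Fix a primitive $r$-th root of unity $\epsilon$, and let $\fp$ be the $\epsilon$-eigenspace of $\sigma$ in $\fg$. On both $X_*(T)$ and $X^*(T)$, put
\[ N=1+\sigma+\cdots+\sigma^{r-1}. \]

The weight lattice of $H$ is the lattice of coinvariants $X_*(T)_\sigma$, and its coweight lattice is $X^*(T)^\sigma$, cf.\,\cite[Section 2]{HS}. We write $\bl$ for the class of $\lambda\in X_*(T)$. Then
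\begin{equation}\label{eq:pairing}
\langle N\lambda,\alpha\rangle=\langle\bl,N\alpha\rangle\qquad\text{for all }\alpha\in X^*(T).
\end{equation}
Each $\sigma$-orbit $\imath\subset I$ gives a simple root $\gamma_\imath$ of $H$, namely the class of $\check\alpha_i$ for any $i\in\imath$. Its coroot is
\[
\check\gamma_\imath=
\begin{cases}
N\alpha_i & \text{if $i$ and $\sigma(i)$ are distinct and not adjacent;}\\
2N\alpha_i & \text{if $i$ and $\sigma(i)$ are adjacent (then $r=2$);}\\
\alpha_i & \text{if $\sigma(i)=i$.}
\end{cases}
\]
In the last case $\gamma_\imath$ is \emph{long}, by which we mean strictly longer than $\gamma_0$. Since $G$ is simply-connected, the $\gamma_\imath$ form a basis of $X_*(T)_\sigma$. As usual, $\bar\nu\preceq\bl$ means that $\bl-\bar\nu$ is a sum of simple roots.

We use two standard facts about root systems. For the first, see \cite[Chapter 13]{Ca} and \cite[Section 2]{HS}. The second holds for every irreducible reduced root system other than $A_n$, $n\ge2$, see \cite[Plates I--IX]{Bo}. It applies because $H$ is of type $B$, $C$, $F_4$ or $G_2$.
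\begin{itemize}
\item[(R1)] The Weyl group of $H$ is $W^\sigma$, and its elements have representatives in $K$. Every root of $G$ is $W^\sigma$-conjugate to some $\alpha_i$, or to some $\alpha_i+\alpha_{\sigma(i)}$ with $i$ and $\sigma(i)$ adjacent.
\item[(R2)] A dominant root of $H$ is orthogonal to all simple roots but one. No nonzero element of the root lattice is shorter than $\gamma_0$.
\end{itemize}

\subsection{Twisted affine Grassmannian}\label{subsect:gr}
Put $\cK=\C((t))$, $\cO=\C[[t]]$ and $\cO^-=\C[t^{-1}]$, and let $\sigma$ act on these rings by $t\mapsto\epsilon t$. The twisted affine Grassmannian is $\Gr=G(\cK)^\sigma/G(\cO)^\sigma$, with base point $e_0$. For $\lambda\in X_*(T)$, set
\[ n^\lambda=\prod_{j=0}^{r-1}\sigma^j(t^\lambda)\in T(\cK)^\sigma. \]
Thus $n^\lambda=c\,t^{N\lambda}$ for some constant $c\in T$. The Schubert cell $\Gr_{\bl}=G(\cO)^\sigma n^\lambda\cdot e_0$ depends only on the $W^\sigma$-orbit of $\bl$. By \cite[Proposition 2.8, Corollary 2.10]{Ri}, for dominant $\bar\nu$ and $\bl$ we have
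\begin{equation}\label{eq:closure}
\Gr_{\bar\nu}\subset\overline{\Gr}_{\bl}\quad\Longleftrightarrow\quad\bar\nu\preceq\bl .
\end{equation}

Let $G(\cO^-)_0$ be the kernel of the map $G(\cO^-)\to G$ given by $t^{-1}\mapsto0$. The multiplication $G(\cO^-)_0\times G(\cO)\to G(\cK)$ is an open immersion \cite{Fa}. Passing to $\sigma$-fixed points, we see that $g\mapsto g\cdot e_0$ identifies $G(\cO^-)_0^\sigma$ with an open subset $\Gr_0^-$ of $\Gr$. We fix a faithful representation $G\subset\GL(V)$ and regard loops as matrices. Then $\pi$ is the morphism
\[ \pi:\Gr_0^-\to\fp,\qquad (1+xt^{-1}+\cdots)\cdot e_0\mapsto x. \]

\begin{prop}\label{prop:necessary}
Let $\bl$ be a dominant weight of $H$ which is not small. Then $\pi(\cM_{\bl})\not\subset\cN_\fp$.
\end{prop}

\begin{proof}
By (\ref{eq:closure}) and the openness of $\Gr_0^-$, the set $\cM_{2\gamma_0}$ lies in the closure of $\cM_{\bl}$. Since $\cN_\fp$ is closed, it is enough to find a point of $\cM_{2\gamma_0}$ whose image is not nilpotent.

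Let $S\subset\SL_2(\cK)$ be the subgroup of matrices whose diagonal entries are even in $t$ and whose off-diagonal entries are odd. As in \cite{HK}, we have the following identity in $S$:
\begin{equation}\label{eq:sl2}
h:=\begin{pmatrix}1&t^{-1}\\ t^{-1}&1+t^{-2}\end{pmatrix}
=\begin{pmatrix}1&t-t^3\\0&1\end{pmatrix}
\begin{pmatrix}t^2&0\\0&t^{-2}\end{pmatrix}
\begin{pmatrix}1&t\\ t&1+t^2\end{pmatrix}.
\end{equation}
For a root $\alpha$ of $G$, let $\phi_\alpha:\SL_2\to G$ be a root homomorphism, and put $y_\alpha=d\phi_\alpha\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Choose a short simple root $\gamma_\imath$ of $H$ and $i\in\imath$, so that $\sigma(i)\ne i$. We define a homomorphism $\phi:S\to G(\cK)^\sigma$ as follows.
\begin{itemize}
\item If $i$ and $\sigma(i)$ are not adjacent, put $\phi(s)=\prod_{j=0}^{r-1}\sigma^j(\phi_{\alpha_i}(s))$. The factors lie in commuting copies of $\SL_2(\cK)$. The coefficient of $t^{-1}$ in $\phi(h)$ is $\sum_j\epsilon^{-j}\sigma^j(y_{\alpha_i})$.
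\item If they are adjacent, put $\phi=\phi_\alpha$ with $\alpha=\alpha_i+\alpha_{\sigma(i)}$. Each of $\fg_{\pm\alpha}$ is spanned by the bracket of two vectors exchanged by $\sigma$. So $\sigma$ acts on $\fg_{\pm\alpha}$ by $-1$, and hence it fixes $\phi(S)$ pointwise. The coefficient of $t^{-1}$ in $\phi(h)$ is $y_\alpha$.
\end{itemize}
In both cases $\phi(h)\in G(\cO^-)_0^\sigma$, and its coefficient of $t^{-1}$ is semisimple and nonzero. Moreover, $\phi$ sends the outer factors in (\ref{eq:sl2}) into $G(\cO)^\sigma$, and the middle factor to $n^{2\check\alpha_i}$. Hence $\phi(h)\cdot e_0$ lies in $\Gr_{2\gamma_\imath}=\Gr_{2\gamma_0}$, and it is the required point.
\end{proof}

\section{Small dominant weights}\label{sect:small}

In this section we turn smallness into an inequality for each root. Let $(\cdot\,,\cdot)$ be a $W^\sigma$-invariant inner product on $X_*(T)_\sigma\otimes\mathbb{R}$.

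\begin{lemma}\label{lem:H}
Let $\bl$ be a small dominant weight, and let $\gamma$ be a root of $H$. Then $|\langle\bl,\check\gamma\rangle|\le3$. If $\gamma$ is long, then $|\langle\bl,\check\gamma\rangle|\le2$.
\end{lemma}

\begin{proof}
Let $\delta$ be the dominant root conjugate to $\gamma$. Then $|\langle\bl,\check\gamma\rangle|\le\langle\bl,\check\delta\rangle$. The number $\langle\delta+\gamma_0,\check\delta\rangle$ equals $4$ if $\delta=\gamma_0$, and $3$ if $\delta$ is long. So we must show that $(\bl-\delta-\gamma_0,\delta)<0$.

Suppose not, and write
\[ \bl-\delta-\gamma_0=P-Q, \]
where $P$ and $Q$ are sums of simple roots, with no simple root occurring in both. Since $\delta\succeq\gamma_0$ and $\bl$ is small, $Q\neq0$. By (R2), just one simple root is not orthogonal to $\delta$. It does not occur in $Q$, because $(P-Q,\delta)\ge0$. Thus $(\delta,Q)=0$. We also have $(P,Q)\le0\le(\bl,Q)$, so pairing the displayed equation with $Q$ gives $|Q|^2\le(\gamma_0,Q)$. By (R2) again,
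\[ |Q-\gamma_0|^2\le|\gamma_0|^2-|Q|^2\le0 . \]
Hence $Q=\gamma_0$. This is a contradiction, since every simple root occurs in $\gamma_0$.
\end{proof}

For a root $\alpha$ of $G$, define $d_\alpha=r$ if $\fg_\alpha\subset\fk$, and $d_\alpha=1$ otherwise.

\begin{lemma}\label{lem:G}
If $\bl$ is a small dominant weight, then $|\langle N\lambda,\alpha\rangle|\le 2d_\alpha+1$ for every root $\alpha$ of $G$.
\end{lemma}

\begin{proof}
We use (\ref{eq:pairing}) and Lemma \ref{lem:H}. Suppose that $\alpha$ is $W^\sigma$-conjugate to a $\sigma$-fixed simple root $\alpha_i$. Since $\sigma$ preserves the pinning, $\fg_{\alpha_i}\subset\fk$, and so $\fg_\alpha\subset\fk$ by (R1). Also $N\alpha=r\check\gamma$ for a long root $\gamma$ of $H$. Hence $|\langle N\lambda,\alpha\rangle|\le2r=2d_\alpha$. For any other $\alpha$, (R1) and the formula for $\check\gamma_\imath$ show that $N\alpha$ is a coroot of $H$ or half of one. Hence $|\langle N\lambda,\alpha\rangle|\le3\le 2d_\alpha+1$.
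\end{proof}

\section{The connection between small Schubert cells and the nilpotent cone}

The following theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sufficient}
For every small dominant weight $\bl$ of $H$, we have $\pi(\cM_{\bl})\subset\cN_\fp$.
\end{theorem}

\subsection{The logarithmic derivative}
For a loop $g\in G(\cK)$, write $\dot g=t\,\frac{dg}{dt}$. The logarithmic derivatives $\dot gg^{-1}$ and $g^{-1}\dot g$ lie in $\fg\otimes\cK$. Their formation commutes with automorphisms of $G$ and with the substitution $t\mapsto\epsilon t$, hence with $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Let $g=1+xt^{-1}+\cdots\in G(\cO^-)_0^\sigma$ represent a point of $\cM_{\bl}$. Set
\[ X=-t\,\dot gg^{-1}=\frac{dg}{d(t^{-1})}\,g^{-1}. \]
This is a matrix over $\C[t^{-1}]$, with constant term $x$.

Put $\mu=N\lambda$, and write $g=a\,n^\lambda b$ with $a,b\in G(\cO)^\sigma$ and $n^\lambda=c\,t^\mu$. Regard $\mu$ also as an element of $\operatorname{Lie}T$. The Leibniz rule gives
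\[ \dot gg^{-1}=a\left(Y+\mu+n^\lambda Z(n^\lambda)^{-1}\right)a^{-1},
\qquad\text{where } Y=a^{-1}\dot a,\quad Z=\dot b\,b^{-1}. \]
The elements $Y$ and $Z$ lie in $\fg\otimes t\cO$ and are fixed by $\sigma$. Decompose them as $Y=Y_0+\sum_\alpha Y_\alpha$ and $Z=Z_0+\sum_\alpha Z_\alpha$, according to $\fg=\operatorname{Lie}T\oplus\bigoplus_\alpha\fg_\alpha$. If $\fg_\alpha\subset\fk$, then $\sigma$-invariance forces $Y_\alpha$ and $Z_\alpha$ to be power series in $t^r$. Therefore, for every root $\alpha$,
\begin{equation}\label{eq:order}
Y_\alpha,\ Z_\alpha\in\fg_\alpha\otimes t^{d_\alpha}\cO .
\end{equation}

Now conjugate by $u=a\,t^{\mu/2}\in G\big(\C((t^{1/2}))\big)$, where $t^{\mu/2}=\mu(t^{1/2})$. This divides the effect of $t^\mu$ equally between $Y$ and $Z$:
\[ u^{-1}Xu=-t\,(Y_0+\mu+Z_0)-\sum_\alpha\left(t^{1-\langle\mu,\alpha\rangle/2}\,Y_\alpha+\alpha(c)\,t^{1+\langle\mu,\alpha\rangle/2}\,Z_\alpha\right). \]
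By (\ref{eq:order}) and Lemma \ref{lem:G}, the term indexed by $\alpha$ vanishes at $t=0$ to order at least
\[ 1+d_\alpha-\tfrac12|\langle\mu,\alpha\rangle|\ \ge\ \tfrac12 . \]
So all entries of $u^{-1}Xu$ lie in $t^{1/2}\C[[t^{1/2}]]$. The matrices $X$ and $u^{-1}Xu$ have the same characteristic polynomial. Its non-leading coefficients therefore lie in
\[ \C[t^{-1}]\cap t^{1/2}\C[[t^{1/2}]]=0 . \]
Hence $X$ is nilpotent. Setting $t^{-1}=0$, we conclude that $x=\pi(g\cdot e_0)$ is nilpotent.
\end{proof}

\subsection{Fields of positive characteristic}
In \cite[Section 4.4]{HK}, the criterion is extended to characteristic $p\ge3$ in types $A_{2\ell}$ and $D_{\ell+1}$, and to $p\ge5$ in type $A_{2\ell-1}$. Our proof gives these cases, together with $p=3$ in type $A_{2\ell-1}$.

\begin{theorem}\label{thm:charp}
In Theorem \ref{thm:main}, one may take $G$ over any algebraically closed field of characteristic $p\nmid2r$.
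\end{theorem}

\begin{proof}
The group $H$ enters only through its root datum, and the results quoted in Section \ref{subsect:gr} are valid over such a field. In Proposition \ref{prop:necessary}, each $y_\alpha$ is still semisimple and nonzero, since $p\ne2$. The remaining arguments use only that $\epsilon$ has order $r$. In particular, $t^{1/2}$ is adjoined after all derivatives have been taken.
\end{proof}

\section{An application}

The same estimate reproves the nilpotency statement of Achar--Henderson \cite[Proposition 3.2]{AH} outside type $A$. In particular, it avoids their calculations in the exceptional types.

\begin{theorem}\label{thm:untwisted}
Assume that $G$ is not of type $A_n$, $n\ge2$, and let $\lambda$ be a small dominant weight of $\check G$. If $1+xt^{-1}+\cdots\in G(\cO^-)_0$ lies in $G(\cO)t^\lambda G(\cO)$, then $x$ is nilpotent.
\end{theorem}

\begin{proof}
The root system of $\check G$ satisfies (R2), and $\lambda$ lies in its root lattice. So the proof of Lemma \ref{lem:H} gives $|\langle\lambda,\alpha\rangle|\le3$ for all roots $\alpha$ of $G$. The proof of Theorem \ref{thm:sufficient} now applies with $\sigma=1$, $\mu=\lambda$ and all $d_\alpha=1$.
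\end{proof}

In type $A$ this bound can fail, as the small weight $(3,-1,-1,-1)$ shows. There the conclusion is elementary, because the loop or its inverse is a matrix $1\pm xt^{-1}$ of determinant $1$, see \cite[Section 4.1]{AH}.

\end{document}
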